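\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\\}

\title{Hua's fundamental theorem of geometry of rectangular matrices over arbitrary division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua's theorem determines the bijections of a space of rectangular matrices that preserve adjacency in both directions. De Seguins Pazzis and \v Semrl showed that if every endomorphism of the underlying division ring is surjective, then a map preserving adjacency in one direction is either standard or degenerate. Over other division rings only partial results have been known.

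We describe all adjacency preservers between two matrix spaces of arbitrary sizes over two arbitrary division rings, with no further assumption. A non-degenerate preserver is given by one linear fractional formula, apart from an exceptional family on the $2\times2$ matrices over $\F_2$ that comes from Reye's configuration. The degenerate preservers are exactly those that factor through a tree of maximal adjacent sets. We also obtain the corresponding version of Chow's theorem on Grassmann spaces, in which there is no exceptional family.
\end{abstract}

\section{Introduction and statement of the main results}

Let $\D$ and $\E$ be division rings and $m,n,p,q\ge2$ be integers. Two matrices of $M_{m\times n}(\D)$ are \emph{adjacent} if their difference has rank one. An \emph{adjacency preserver} is any map
$$\phi:M_{m\times n}(\D)\to M_{p\times q}(\E)$$
that takes adjacent matrices to adjacent matrices. Homomorphisms of division rings are always unital, and $A^\tau$ is the result of applying $\tau$ to each entry of $A$.

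Hua's theorem \cite{Hua,Wan} says that a bijection of $M_{m\times n}(\D)$ preserving adjacency in both directions has the form $A\mapsto PA^\tau Q+R$, with $P,Q$ invertible and $\tau$ an automorphism, or, when $m=n$, a similar form involving the transpose and an anti-automorphism. W.-l.~Huang and Wan \cite{HW} showed that one direction suffices. The problem of the optimal version of the theorem is to describe all adjacency preservers.

A maximal set of pairwise adjacent matrices will be called a \emph{clique}. There are two types of cliques: the sets $\{A+uv\}$ in which the nonzero column $u$ is fixed and the row $v$ varies, and those in which $v\neq 0$ is fixed and $u$ varies. If two cliques of different types meet, their intersection is a \emph{line} $A+u\D v$. Following \cite{PS}, we say that $\phi$ is \emph{degenerate at $A$} if it maps all neighbours of $A$ into the union of two cliques of different types through $\phi(A)$, and that $\phi$ is \emph{degenerate} if this happens at every $A$.

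\v Semrl \cite{Se} treated the case $\D=\E$, $|\D|\ge4$, $m=n\ge3$, assuming that $\phi(0)=0$ and that the range contains a matrix of rank $n$. He found the maps $A\mapsto(I+A^\tau L)^{-1}A^\tau$, and he gave examples showing that his conclusion fails without the rank assumption and for rectangular matrices. The case $m=n=2$ was settled in \cite{HS}. De Seguins Pazzis and \v Semrl \cite{PS} proved that when $\D=\E$ is an EAS division ring, meaning that all its endomorphisms are surjective, every adjacency preserver is degenerate or \emph{standard}, that is, a map of Hua's form followed by an embedding as a block.

The closest later work is that of L.-P.~Huang and Zhao, who allow $\D\ne\E$. In \cite{HZ1} they obtain \v Semrl's formula for rectangular matrices under three assumptions: $|\D|\ge4$; the map $\phi$, normalized by $\phi(0)=0$, is non-degenerate at every matrix of rank at most one; and the images of the first-row and first-column cliques span spaces of the full dimensions $n$ and $m$. In \cite{HZ2} they determine the additive preservers, where the maps $A\mapsto PA^\tau Q$ with rectangular $P,Q$ appear. They also extend the theorem of \cite{Se} to two division rings, and study the range of degenerate maps when $\min\{m,n\}=2$.

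Our aim is to remove all these assumptions. We need two families of maps.

\medskip\noindent\textbf{Fractional maps.}
Let $\tau:\D\to\E$ be a homomorphism. Let $P\in M_{p\times m}(\E)$ and $Q\in M_{n\times q}(\E)$ have rank at least $2$, and let $L\in M_{n\times m}(\E)$, $R\in M_{p\times q}(\E)$. Assume that for every $A\in M_{m\times n}(\D)$ the matrix $I+A^\tau L$ is invertible (hence so is $I+LA^\tau$) and that
\begin{equation}\label{adm}
P(I+A^\tau L)^{-1}u^\tau\ne0,\qquad v^\tau(I+LA^\tau)^{-1}Q\ne0
\end{equation}
for all nonzero columns $u$ and rows $v$ over $\D$. Put
\begin{equation}\label{frac}
\phi(A)=P(I+A^\tau L)^{-1}A^\tau Q+R .
\end{equation}
Since
$$\phi(A)-\phi(B)=P(I+A^\tau L)^{-1}(A-B)^\tau(I+LB^\tau)^{-1}Q,$$
condition \eqref{adm} says precisely that \eqref{frac} preserves adjacency. We may also first apply the transposition $M_{m\times n}(\D)\to M_{n\times m}(\D^{\rm op})$, which amounts to replacing $A^\tau$ by ${}^t(A^\sigma)$ for an anti-homomorphism $\sigma$. Maps of either kind are called \emph{fractional}.

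For example, let $\tau$ be an endomorphism of $\mathbb C$ such that $\mathbb C$ has infinite transcendence degree over $\tau(\mathbb C)$, and take the entries of $P,Q,L$ algebraically independent over $\tau(\mathbb C)$. This gives fractional maps for all $m,n,p,q$, even when $p=q=2$ and $m,n$ are large.

\medskip\noindent\textbf{Exceptional maps.}
Let $\ch\E\ne2$. Index the standard basis $(e_x)$ of $\E^4$ by $x\in\F_2^2$, and put
$$s_0=\sum_x e_x,\qquad s_y=s_0-2e_0-2e_y\quad(y\in\F_2^2,\ y\ne0).$$
If $A\in M_2(\F_2)$ has rows $x,y$, let $H_A\in M_{2\times4}(\E)$ have rows $e_x,s_y$. The sixteen row spaces are the lines of Reye's configuration \cite{HC}. Take $G_1,G_2\in M_{4\times2}(\E)$ such that $[G_1\ G_2]$ and all the $H_AG_1$ are invertible; over $\mathbb R$ a generic choice will do. For $P\in M_{p\times2}(\E)$ and $Q\in M_{2\times q}(\E)$ of rank $2$, and any $R$, put
\begin{equation}\label{exc}
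\phi(A)=P(H_AG_1)^{-1}H_AG_2\,Q+R,\qquad A\in M_2(\F_2).
\end{equation}
These maps, and their compositions with $A\mapsto{}^tA$, are called \emph{exceptional}.

\begin{theorem}\label{main}
Let $\D,\E$ be any division rings and $m,n,p,q\ge2$. Every adjacency preserver $\phi:M_{m\times n}(\D)\to M_{p\times q}(\E)$ satisfies exactly one of the following:
\begin{itemize}
\item[(i)] $\phi$ is degenerate;
\item[(ii)] $\phi$ is fractional;
\item[(iii)] $\D=\F_2$, $m=n=2$, $\ch\E\ne2$, and $\phi$ is exceptional.
\end{itemize}
Conversely, all fractional and exceptional maps preserve adjacency.
\end{theorem}

Case (iii) cannot occur when $\D=\E$. If $\tau$ is surjective, then the invertibility of all $I+A^\tau L$ forces $L=0$, and \eqref{adm} says that $P$ has rank $m$ and $Q$ has rank $n$. Thus the main theorem of \cite{PS} is a special case.

It is suggested in \cite{PS} that degenerate maps over infinite division rings may admit no tractable description. They do have a general form. A \emph{tree of cliques} is a tree, possibly infinite, together with a clique $C_t$ of the target space for each vertex $t$, such that $\ell_\varepsilon=C_t\cap C_{t'}$ is a line for each edge $\varepsilon=tt'$. Different vertices may carry the same clique. Two edges \emph{touch} if they have a common endpoint; an edge touches itself.

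\begin{theorem}\label{tree}
A map $\phi:M_{m\times n}(\D)\to M_{p\times q}(\E)$ is a degenerate adjacency preserver if and only if there are a tree of cliques and a map $h$ from $M_{m\times n}(\D)$ to its set of edges such that
\begin{itemize}
\item[(a)] $h(A)$ and $h(B)$ touch whenever $A$ and $B$ are adjacent;
\item[(b)] $\phi(A)\in\ell_{h(A)}$ for every $A$;
\item[(c)] $\phi(A)\ne\phi(B)$ whenever $A$ and $B$ are adjacent.
\end{itemize}
The range of such a map is covered by the cliques of a subtree of diameter at most $\min\{m,n\}-1$.
\end{theorem}

If $\E$ is infinite and $|\D|\le|\E|$, then every tree of cliques and every $h$ satisfying (a) occur, because distinct points $\phi(A)\in\ell_{h(A)}$ can be chosen by transfinite induction. The degenerate example in the introduction of \cite{PS} arises from a path, with $h(A)$ depending only on the rank of $A$. For finite $\E$, condition (c) is a real colouring restriction, which we do not study here. When $\min\{m,n\}=2$ the range lies in two cliques, as was shown in \cite{HZ2} for $|\D|\ge4$.

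Finally we turn to Chow's theorem \cite{Chow}, where an improvement was anticipated in \cite{PS}. Let $\cG$ be the set of $m$-dimensional subspaces of $\D^{m+n}$ and $\cG'$ that of $p$-dimensional subspaces of $\E^{p+q}$. Two such subspaces are adjacent if they meet in a hyperplane of each; cliques, lines and degeneracy are defined as before. Given a homomorphism $\tau:\D\to\E$ and a subspace $Z\subset\D^{m+n}$, let $Z^\tau$ be the $\E$-span of $\{z^\tau:z\in Z\}$. For a subspace $\rho$ of $\E^{m+n}\times\E^{p+q}$ put
$$\Phi_\rho(Z)=\{y:(z,y)\in\rho\text{ for some }z\in Z^\tau\},$$
$$U=\{z:(z,y)\in\rho\text{ for some }y\},\qquad K=\{z:(z,0)\in\rho\}.$$

\begin{theorem}\label{chow}
Let $\phi:\cG\to\cG'$ be an adjacency preserver. Either $\phi$ is degenerate, or, after possibly replacing $\D^{m+n}$ by its dual space, $\phi$ is the restriction of a map $\Phi_\rho$ such that
\begin{equation}\label{trans}
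S^\tau+U=\E^{m+n}\ \text{ if }\dim S=m-1,\qquad T^\tau\cap K=0\ \text{ if }\dim T=m+1.
\end{equation}
Conversely, if \eqref{trans} holds and $\dim\Phi_\rho(X)=p$ for one $X\in\cG$, then $\Phi_\rho$ is an adjacency preserver $\cG\to\cG'$. The degenerate preservers $\cG\to\cG'$ are described by Theorem \ref{tree}, word for word.
\end{theorem}

An injection that preserves adjacency in both directions is not degenerate, since every point has three pairwise non-adjacent neighbours. So Theorem \ref{chow} gives the form of all embeddings of Grassmann graphs. The isometric ones were determined by Pankov \cite{Pa1}; the non-isometric case is mentioned as an open problem in \cite[Remark 4]{Pa2}.

The use of Grassmann spaces to study matrices is classical \cite{Wan}. Lemmas \ref{local} and \ref{two} below adapt arguments from Sections 3.3--3.5 of \cite{PS}. We then show that non-degeneracy spreads from one point to all points, solve the $2\times2$ case, and glue the $2\times2$ solutions. Degenerate maps are handled in Section 4 by a covering argument.

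\section{Notation and basic definitions}

Rows form left vector spaces and columns form right vector spaces. The letters $u$ and $a$ denote columns. We often use the fact that a vector space is not the union of two proper subspaces.

Put $V=\D^m\times\D^n$ and $W=0\times\D^n$. We identify a matrix $A$ with its graph $\{(x,xA):x\in\D^m\}$. Then $M_{m\times n}(\D)$ becomes the \emph{chart}
$$\cA=\{X\in\cG:X\cap W=0\}.$$
Every $n$-dimensional subspace defines such a chart, and any two points of $\cG$ lie in a common chart. In the same way $M_{p\times q}(\E)$ is a chart of $\cG'$, and we put $V'=\E^p\times\E^q$. The graph distance in both $\cG$ and $\cA$ is $\delta(X,Y)=m-\dim(X\cap Y)$, which for matrices is the rank of the difference. The \emph{ball} at $X$ consists of $X$ and its neighbours.

The cliques of $\cG$ are the \emph{stars} $\{X:X\supset S\}$, $\dim S=m-1$, and the \emph{tops} $\{X:X\subset T\}$, $\dim T=m+1$. We denote them simply by $S$ and $T$. Write $[S,T]=\{X:S\subset X\subset T\}$; for a star $S$ contained in a top $T$ this is a line. The cliques and lines of $\cA$ are the nonempty traces of those of $\cG$, that is, those with $S\cap W=0$ and $T+W=V$. A line of $\cA$ has at least two points. The stars through the zero matrix are the sets $\{uv:v\in\D^n\}$ and the tops are the sets $\{uv:u\in{}^t\D^m\}$. The following facts are standard \cite{Wan}, both in $\cG$ and in $\cA$.

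\begin{itemize}
\item[(G1)] Every set of pairwise adjacent points lies in a clique. Two adjacent points lie in exactly one star and one top. A star and a top that meet do so in a line, and a clique containing two points of a line contains the line.
\item[(G2)] If a star and a top meet, then every set of pairwise adjacent points in their union lies in one of them.
\item[(G3)] If $\delta(X,Y)=2$, then the common neighbours of $X$ and $Y$ lie in $[X\cap Y,X+Y]$, and each line through $X$ contains at most one of them.
\end{itemize}

A \emph{quad} is a set $[S,T]$ with $S\subset T$, $\dim S=m-2$ and $\dim T=m+2$, or its nonempty trace on $\cA$. The quads of $\cA$ through $0$ are the additive spans $\cU\cV$ of the products $uv$, $u\in\cU$, $v\in\cV$, for two-dimensional subspaces $\cU\subset{}^t\D^m$ and $\cV\subset\D^n$. Each of them is a copy of $M_2(\D)$. \emph{Duality}, $X\mapsto X^\perp$, identifies $\cG$ with a Grassmann space over $\D^{\rm op}$ and interchanges stars and tops. On $\cA$ it is the transposition, in suitable coordinates.

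A homomorphism $\tau$ preserves dimensions, sums and intersections of subspaces, and
$$\dim\Phi_\rho(Z)=\dim\Phi_\rho(0)+\dim(Z^\tau\cap U)-\dim(Z^\tau\cap K).$$
This gives the following.

\begin{lemma}\label{incr}
If $Z_1$ is a hyperplane of $Z_2$, then $\Phi_\rho(Z_1)$ is a subspace of $\Phi_\rho(Z_2)$ of codimension at most $1$. The codimension is $1$ if and only if $Z_1^\tau+U=Z_2^\tau+U$ and $Z_1^\tau\cap K=Z_2^\tau\cap K$.
\end{lemma}

We need two results from projective geometry. The first is the non-surjective fundamental theorem (see \cite{Fa}): an injective map from the projective space of $\D^k$ to that of $\E^l$, which maps lines into lines and whose range is not contained in a line, is induced by $x\mapsto x^\tau H$ for a homomorphism $\tau$ and a matrix $H$. The second is \emph{Fano's criterion}: the three diagonals of a complete quadrilateral in a projective plane over $\E$ are concurrent if and only if $\ch\E=2$.

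\section{Proof of the main result}

Until further notice $\phi:\cA\to\cG'$ is an adjacency preserver. It maps each clique injectively into a clique, and it does not increase distances.

\subsection{Regular points}

We call $\phi$ \emph{regular at $X$} if each star $S$ through $X$ is mapped into a star $\phi_-(S)$, each top $T$ through $X$ is mapped into a top $\phi_+(T)$, and neither $\phi_-$ nor $\phi_+$ is constant. For every neighbour $Y$ of $X$ we then have
$$\phi_-(X\cap Y)=\phi(X)\cap\phi(Y),\qquad \phi_+(X+Y)=\phi(X)+\phi(Y).$$

\begin{lemma}\label{local}
The map $\phi$ is non-degenerate at $X$ if and only if it is regular at $X$, possibly after dualizing the domain. If it is regular at $X$, then no clique through $X$ is mapped into a line. The same holds for preservers defined on $\cG$.
\end{lemma}

\begin{proof}
Let $\phi$ be regular at $X$. A star through $X$ shares a line with every top through $X$. As $\phi_+$ is not constant, its image is not in a line; tops are treated in the same way. Given a star $S'$ and a top $T'$ through $\phi(X)$, choose $S,T$ with $\phi_-(S)\neq S'$ and $\phi_+(T)\ne T'$. The points of $[S,T]\setminus\{X\}$ are mapped into neither $S'$ nor $T'$, so $\phi$ is non-degenerate at $X$.

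Conversely, for each clique $M$ through $X$ choose a clique $M'\supset\phi(M)$. For a star $S$ and a top $T$ through $X$, the cliques $S'$ and $T'$ share two points, so they coincide if they have the same type. Suppose that $S_0'=T_0'=C$ for some such pair. Then every $M'$ of the type of $C$ equals $C$. If lines $[S_1,T_1]$ and $[S_2,T_2]$ through $X$ are not mapped into $C$, then $S_1',T_1',S_2',T_2'$ all have the other type, whence $S_1'=T_2'=S_2'$. Thus $\phi$ is degenerate at $X$.

So if $\phi$ is non-degenerate at $X$, all the $S'$ have one type and all the $T'$ have the other. Neither assignment is constant, for otherwise the ball would be mapped into one clique.
\end{proof}

\begin{lemma}\label{two}
Let $m=n=2$ and let $\phi$ be regular at $0$. Then $\phi_-$ and $\phi_+$ are injective on the stars and tops through $0$, we have $\delta(\phi(0),\phi(A))=2$ for every invertible $A$, and the range of $\phi$ lies in a quad.
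\end{lemma}

\begin{proof}
Write $\phi_-(u)$ and $\phi_+(v)$ for the values at the star and the top containing $0$ and $uv$, and put $d(A)=\delta(\phi(0),\phi(A))$. Let $A$ be invertible. If $vA^{-1}u\ne0$, then $u(vA^{-1}u)^{-1}v$ is a common neighbour of $0$ and $A$. The equation $vA^{-1}u=0$ defines a bijection between the directions of the $u$'s and those of the $v$'s.

Suppose that $d(A)=2$. For independent $v,v'$ choose $u$ with $vA^{-1}u\ne0\ne v'A^{-1}u$. The two corresponding common neighbours are adjacent, so their images are distinct. By (G3) these images lie on different lines through $\phi(0)$, and so $\phi_+(v)\ne\phi_+(v')$. Hence $\phi_+$ is injective, and similarly so is $\phi_-$.

Suppose that $d(A)=1$, and let $S',T'$ be the star and the top through $\phi(0)$ and $\phi(A)$. They contain all common neighbours of these two points. So $vA^{-1}u=0$ whenever $\phi_-(u)\ne S'$ and $\phi_+(v)\ne T'$. Such $u$ and $v$ exist, and hence they are unique up to scalars; call them $u_1,v_1$. Thus $\phi_-$ is constant off the direction of $u_1$, and $\phi_+$ is constant off that of $v_1$. A projective line has at least three points, so $\phi_\pm$ are not injective and the directions of $u_1,v_1$ do not depend on $A$.

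If $u_1,v_1$ exist, choose bases so that they are the first basis vectors. The adjacent matrices $I$ and $J=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ satisfy $v_1A^{-1}u_1\ne0$, so in any case $d(I),d(J)\ne1$. They cannot both be mapped to $\phi(0)$, so $d$ takes the value $2$. Hence $\phi_\pm$ are injective, and $d(A)\ne1$ for every invertible $A$. Also $d(A)=0$ is impossible, as it would give $d(AJ)=1$.

Finally, for invertible $A$, (G3) shows that $\phi(0)\cap\phi(A)$ lies in every $\phi_-(u)$ and that $\phi(0)+\phi(A)$ contains every $\phi_+(v)$. By dimension, $\phi(0)\cap\phi(A)=\bigcap_u\phi_-(u)$ and $\phi(0)+\phi(A)=\sum_v\phi_+(v)$. These two subspaces define a quad containing the range.
\end{proof}

\begin{proposition}\label{spread}
If $\phi$ is regular at one point, then it is regular at every point.
\end{proposition}

\begin{proof}
Let $\phi$ be regular at $X$. By connectedness it suffices to consider a neighbour $Y$ of $X$. Put $S=X\cap Y$ and $T=X+Y$, and choose a star $S_1$ and a top $T_1$ through $X$ with $\phi_-(S_1)\ne\phi_-(S)$ and $\phi_+(T_1)\ne\phi_+(T)$. The restriction of $\phi$ to the quad $[S\cap S_1,T+T_1]$ is regular at $X$. By Lemma \ref{two}, $Y$ has a neighbour $Z$ with $\delta(\phi(X),\phi(Z))=2$.

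Suppose that a star and a top through $\phi(Y)$ cover the image of the ball at $Y$. Since neither $S$ nor $T$ is mapped into a line, (G2) shows that they are $\phi_-(S)$ and $\phi_+(T)$. Both contain $\phi(X)$, so neither contains $\phi(Z)$, a contradiction. Hence $\phi$ is non-degenerate at $Y$. As the star $S$ is not mapped into a top, Lemma \ref{local} shows that $\phi$ is regular at $Y$.
\end{proof}

We now simply call such a map \emph{regular}. The maps $\phi_-$ and $\phi_+$ are then defined on all stars and tops of $\cA$. A quad is \emph{good} if the restriction of $\phi$ to it is regular, at one point or equivalently at all points. By Lemma \ref{two}, a good quad is mapped isometrically into a quad.

The stars through a point $X$ form a projective space, and so do the tops. A pencil of stars on which $\phi_-$ is not constant, together with a pencil of tops on which $\phi_+$ is not constant, spans a good quad. So on each pencil these maps are constant or injective, and therefore:
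\begin{itemize}
\item[(F)] On the stars through $X$, the fibres of $\phi_-$ are proper projective subspaces. The same holds for $\phi_+$ on the tops through $X$.
\end{itemize}

\subsection{The key result on $2\times2$ matrices}

\begin{proposition}\label{key}
Let $m=n=p=q=2$ and let $\phi$ be regular. If $\D=\F_2$ and $\ch\E\ne2$, there is an invertible $G$ such that $\phi(A)$ is the row space of $H_AG$ for every $A$. In all other cases $\phi(X)=X^\tau H$ for a homomorphism $\tau$ and an invertible $H$.
\end{proposition}

In this proof, points, lines and planes are those of the projective $3$-spaces of $V$ and $V'$. So $\cA$ is the set of lines skew to the line $W$, the stars are the points off $W$, and the tops are the planes not containing $W$, which we call \emph{admissible}. Write $f=\phi_-$ and $g=\phi_+$. We know that $\phi$ maps skew lines to skew lines.

\step{1}{Incidence.}
For a point $x\notin W$ and an admissible plane $\Pi$ we claim that
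\begin{equation}\label{inc}
x\in\Pi\iff f(x)\in g(\Pi).
\end{equation}
If $x\in\Pi$, some line of $\cA$ passes through $x$ and lies in $\Pi$, so $f(x)\in g(\Pi)$. If $x\notin\Pi$, take $X\in\cA$ through $x$ and put $y=X\cap\Pi$. Some $Y\in\cA$ lies in $\Pi$ and misses $y$. Then $\phi(X)$ is skew to $\phi(Y)\subset g(\Pi)$, so it meets $g(\Pi)$ only in $f(y)$. By Lemma \ref{two}, $f(x)\ne f(y)$, which proves the claim.

Every line $\ell\ne W$ lies in at least two admissible planes. In particular, for any two distinct points some admissible plane contains the first but not the second. Of two distinct admissible planes, each has a point off $W$ that is not in the other. So \eqref{inc} shows that $f$ and $g$ are injective. For a line $\ell\ne W$, the set $f(\ell\setminus W)$ has at least two points and lies in two distinct planes, so it spans a line $\ell'$. For admissible $\Pi$ we have $\ell\subset\Pi$ if and only if $\ell'\subset g(\Pi)$. If $\ell\in\cA$, then $\ell'=\phi(\ell)$.

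\step{2}{The lines through a point of $W$.}
Fix a point $w\in W$. Divide the lines through $w$, other than $W$, into classes according to the plane that they span with $W$. There are $|\D|+1$ classes with $|\D|$ lines each, and two lines of different classes span an admissible plane. Take $\ell_1,\ell_2$ in different classes, and put $\Pi=\ell_1+\ell_2$ and $w'=\ell_1'\cap\ell_2'$. Call $\ell$ \emph{central} if $w'\in\ell'$.

If $k_1,k_2$ are central and $\ell+k_1$, $\ell+k_2$ are distinct admissible planes, then $\ell'=g(\ell+k_1)\cap g(\ell+k_2)$ contains $w'$. This has two consequences. First:
\begin{itemize}
\item[($*$)] three non-coplanar lines through $w$, in three different classes, have concurrent images.
\end{itemize}
Second, if a class contains two central lines, then all lines outside that class are central; applying this again to another class, all lines are central.

Consider a class containing neither $\ell_1$ nor $\ell_2$. It has exactly one line $\ell_3$ in $\Pi$, and its other $|\D|-1$ lines are central by ($*$). So if $|\D|\ge3$, all lines are central. If $\D=\F_2$, the four lines of $\cA$ in $\Pi$ are mapped to a complete quadrilateral whose diagonals are $\ell_1',\ell_2',\ell_3'$. By Fano's criterion:
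\begin{itemize}
\item[($**$)] for $\D=\F_2$, the lines $\ell_1',\ell_2',\ell_3'$ are concurrent if and only if $\ch\E=2$.
\end{itemize}
Thus all lines are central unless $\D=\F_2$ and $\ch\E\ne2$.

\step{3}{Extension of $f$ to $W$.}
Assume that we are not in this last case, and put $f(w)=w'$ for every $w\in W$. Then $f(\ell)\subset\ell'$ for every $\ell\ne W$. The equivalence \eqref{inc} also holds for $x=w$. Indeed, the direct implication is clear. If $w\notin\Pi$, join $w$ to two distinct points $y_1,y_2\in\Pi\setminus W$. The images of these two lines contain $f(w)$ and meet $g(\Pi)$ only in the distinct points $f(y_1)$ and $f(y_2)$, respectively. So $f(w)\notin g(\Pi)$. As in Step 1, the extended map $f$ is injective.

Let $\Pi_0$ be a plane containing $W$. Take a line $\ell\ne W$ in $\Pi_0$ and a point $x\in\Pi_0\setminus(\ell\cup W)$. The lines joining $x$ to the points of $\ell$ cover $\Pi_0$, so $f(\Pi_0)$ lies in the plane $f(x)+\ell'$. Two different planes containing $W$ are not mapped into the same plane, since every line of $\cA$ joins a point of one to a point of the other, and the range of $\phi$ contains skew lines. Therefore $f(W)$ lies in a line.

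By the fundamental theorem of projective geometry, $f$ is induced by $x\mapsto x^\tau H$. The range of $f$ spans $V'$, so $H$ is invertible, and $\phi(X)=X^\tau H$.

\step{4}{The case $\D=\F_2$, $\ch\E\ne2$.}
The points off $W$ are
\begin{equation}\label{pts}
\xi_x=(1,0,x),\qquad\eta_y=(0,1,y),\qquad\zeta_z=(1,1,z),
\end{equation}
with $x,y,z\in\F_2^2$. The matrix with rows $x,y$ is the line $\{\xi_x,\eta_y,\zeta_{x+y}\}$.

In Step 2, let the third class consist of $\ell_3=\xi_0\xi_w$ and the line $k$ through the other two points $\xi_x$. The line $k'$ meets $g(\Pi)$ only in $w'$, and $w'\notin\ell_3'$ by ($**$). So $k'$ and $\ell_3'$ are skew, and the four points $f(\xi_x)$ are independent. The plane through $\eta_0$ and two of the $\xi_x$ is admissible and contains no third one. Hence, by \eqref{inc}, $f(\eta_0)$ lies in no plane spanned by three of the $f(\xi_x)$.

After a change of basis in $V'$, we may thus assume that $f(\xi_x)$ is spanned by $e_x$ and $f(\eta_0)$ by $s_0$. Then $f(\zeta_z)$ is spanned by $s_0-\lambda_ze_z$ for some $\lambda_z\ne0$. For $x\ne x'$, the point $\eta_{x+x'}$ is the intersection of the lines $\xi_x\zeta_{x'}$ and $\xi_{x'}\zeta_x$, so its image is spanned by $s_0-\lambda_xe_x-\lambda_{x'}e_{x'}$. The complementary pair $x'',x'''$ has the same sum, so
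$$(1-\lambda_x,\,1-\lambda_{x'},\,1,\,1)=\gamma\,(1,\,1,\,1-\lambda_{x''},\,1-\lambda_{x'''})$$
for some $\gamma\in\E$. It follows that all the $\lambda_x$ have the same value $\lambda\ne0$ and that $(1-\lambda)^2=1$. Hence $\lambda=2$, and $f(\eta_y)$ is spanned by $s_y$. This proves Proposition \ref{key}.\qed

\medskip
The exceptional configuration does not extend to larger matrices.

\begin{lemma}\label{F2}
If $\D=\F_2$, $\max\{m,n\}\ge3$ and $\phi$ is regular, then $\ch\E=2$.
\end{lemma}

\begin{proof}
Dualizing both spaces if necessary, we assume that $n\ge3$. Restricting $\phi$ to a $2\times3$ block containing a good quad, we assume that $m=2$ and $n=3$. The stars are the points \eqref{pts}, now with $x,y,z\in\F_2^3$. The quads correspond to the four-dimensional subspaces $V_1$ with $V_1+W=V$.

Suppose that two quads containing $\xi_0$ are not good and have different intersections with $W$. They cut the star $\xi_0$, an affine $3$-space, in non-parallel planes, so they share a matrix $X$. All stars through $X$ belong to both quads, and $\phi_-$ is not constant on them. Hence $\phi_+$ is constant on two different lines of the projective plane of tops through $X$, contrary to (F). Consequently there is a nonzero $w\in\F_2^3$ such that every quad whose subspace $V_1$ contains $\xi_0$ and $(0,0,w)$ is good.

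Consider the projective lines $k=\xi_0\xi_w$, $\ell_y=\eta_y\eta_{y+w}$ and $r_z=\zeta_z\zeta_{z+w}$, which all pass through $(0,0,w)$. Put $k'=\phi_-(\xi_0)+\phi_-(\xi_w)$, and define $\ell_y'$ and $r_z'$ likewise. If $y+z\notin\{0,w\}$, then $k,\ell_y,r_z$ span a good quad, and ($*$) gives $k'\cap\ell_y'=k'\cap r_z'$. For a basis $w,w_1,w_2$ of $\F_2^3$ we obtain
$$k'\cap\ell_0'=k'\cap r_{w_1}'=k'\cap\ell_{w_2}'=k'\cap r_0'.$$
The lines $k,\ell_0,r_0$ are coplanar and lie in a good quad, so ($**$) yields $\ch\E=2$.
\end{proof}

\subsection{The formula on a ball}

Put $O=\E^p\times0$. For a nonzero column $a\in{}^t\E^p$, a nonzero row $b\in\E^q$ and $c\in\E$, let
$$Y(a,c,b)=\{(x,tb):x\in\E^p,\ t\in\E,\ xa=tc\}.$$
This is a neighbour of $O$, in the star $\{(x,0):xa=0\}$ and in the top $\E^p\times\E b$. Every neighbour of $O$ has this form, and the only coincidences are
$$Y(a\lambda,\mu c\lambda,\mu b)=Y(a,c,b),\qquad\lambda,\mu\in\E\setminus\{0\}.$$
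Given $\tau$ and matrices $P,Q,L$ of the same sizes as in \eqref{frac}, put
\begin{equation}\label{rho}
\rho=\{((z,w),(x,wQ)):z\in\E^m,\ w\in\E^n,\ x\in\E^p,\ xP=z+wL\}.
\end{equation}
On matrices this gives
\begin{equation}\label{rel}
\Phi_\rho(A)=\{(x,zA^\tau Q):xP=z(I+A^\tau L)\}.
\end{equation}
The zero matrix is sent to $O$. The substitutions $t=zu^\tau$ and $z=xP-tv^\tau L$ show that
\begin{equation}\label{rkone}
\Phi_\rho(uv)=Y(Pu^\tau,\,1+v^\tau Lu^\tau,\,v^\tau Q)\quad\text{whenever }Pu^\tau\ne0,\ v^\tau Q\ne0 .
\end{equation}

\begin{proposition}\label{ball}
Let $\phi$ be regular with $\phi(0)=O$, and assume that $\D\ne\F_2$ or $\ch\E=2$. Then there are $\tau,P,Q,L$, with $P$ and $Q$ of rank at least $2$, such that $\phi=\Phi_\rho$ on the ball at $0$.
\end{proposition}

\begin{proof}
Regard $\phi_-$ and $\phi_+$ at $0$ as functions of $u$ and $v$. By (F), their fibres, with $0$ added, are proper vector subspaces. Call a two-dimensional subspace $\cU$ or $\cV$ \emph{good} if it is not contained in a fibre. Every vector lies in a good subspace, and the quad $\cU\cV$ is good when $\cU$ and $\cV$ are.

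We first note that a map $\psi$ from $\D^n$ to an abelian group that is additive on every good subspace is additive. Indeed, if $v,v'$ lie in no common good subspace, they lie in one fibre. Take $z$ outside it. Each of the pairs $(v+v',z)$, $(v,v'+z)$, $(v',z)$ lies in a good subspace, so
$$\psi(v+v')+\psi(z)=\psi(v)+\psi(v'+z)=\psi(v)+\psi(v')+\psi(z).$$
The same is true for columns. We call this the \emph{additivity principle}.

\step{1}{Presentations.}
A \emph{presentation} on a good quad $\cU\cV$ consists of a homomorphism $\tau$, of $\tau$-semilinear maps $a:\cU\to{}^t\E^p$ and $b:\cV\to\E^q$ that take bases to independent pairs, and of a map $\kappa:\cV\times\cU\to\E$ that is $\tau$-semilinear in each variable, such that
\begin{equation}\label{pres}
\phi(uv)=Y(a(u),\,1+\kappa(v,u),\,b(v))
\end{equation}
for all nonzero $u\in\cU$, $v\in\cV$.

Presentations exist. The image of the quad lies in a quad through $O$, which can be written
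\begin{equation}\label{quad}
[\,\{(x,0):xP_0=0\},\ \E^p\times\E^2Q_0\,]
\end{equation}
with $P_0\in M_{p\times2}(\E)$ and $Q_0\in M_{2\times q}(\E)$ of rank $2$. Identify the quotient of these two subspaces with $\E^2\times\E^2$ through $(x,wQ_0)\mapsto(xP_0,w)$, and identify $\cU\cV$ with $M_2(\D)$. By Proposition \ref{key} the restriction of $\phi$ is $X\mapsto X^\tau H$. Since $\phi(0)=O$, we have $(z,w)H=(zH_1+wH_2,wH_3)$ with $H_1,H_3$ invertible. So the restriction has the form \eqref{rel} with $P=P_0H_1^{-1}$, $L=H_2H_1^{-1}$ and $Q=H_3Q_0$, and \eqref{rkone} provides a presentation.

A presentation may be \emph{rescaled} to $(\gamma\tau(\cdot)\gamma^{-1},\,a\gamma^{-1},\,\gamma b,\,\gamma\kappa\gamma^{-1})$ for any $\gamma\ne0$. This does not change the products $a(u)b(v)$.

\step{2}{The product $a(u)b(v)$ does not depend on the quad or the presentation.}
Consider presentations on $\cU\cV$ and $\cU_1\cV$, the second marked by the index $1$, and a nonzero $u\in\cU\cap\cU_1$. Rescale so that $a_1(u)=a(u)$. For each nonzero $v\in\cV$ there is a scalar $\mu_v$ with
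$$b_1(v)=\mu_vb(v),\qquad 1+\kappa_1(v,u)=\mu_v(1+\kappa(v,u)).$$
For independent $v,v'$ the first equation gives $\mu_v=\mu_{v'}=\mu_{v+v'}$. Adding the second equations for $v$ and $v'$ and subtracting the one for $v+v'$, we get $\mu_v=1$. Hence $a_1(u)b_1(v)=a(u)b(v)$. The symmetric argument compares $\cU_1\cV$ with $\cU_1\cV_1$, which proves the claim.

Denote the common value by $\theta(u,v)$, and put $\theta(u,v)=0$ if $u=0$ or $v=0$. By the additivity principle, $\theta$ is biadditive.

\step{3}{Gluing.}
Fix nonzero $u_0,v_0$. The matrices $\theta(u_0,v)$, $v\ne0$, have a common column space, determined by $\phi_-(u_0)$; let $a_0$ span it. Define an additive map $b$ on $\D^n$ by $\theta(u_0,v)=a_0b(v)$. Similarly, define an additive map $a$ on ${}^t\D^m$ by $\theta(u,v_0)=a(u)b(v_0)$.

Let $u$ be outside the fibre of $u_0$ and $v$ outside that of $v_0$. These four vectors span a good quad. A presentation on it, rescaled to take the value $a_0$ at $u_0$, agrees with $b$ and then with $a$. So $\theta(u,v)=a(u)b(v)$. The complement of a proper subspace generates the whole space additively, so this identity holds for all $u,v$.

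It follows that every good quad has a presentation whose maps are the restrictions of $a$ and $b$. Its homomorphism is determined by the values of $a$ on any one direction of the quad, and also by those of $b$. So it is the same homomorphism $\tau$ for all good quads. Hence $a(u)=Pu^\tau$ and $b(v)=v^\tau Q$, with $P$ and $Q$ of rank at least $2$.

Now \eqref{pres} defines $\kappa(v,u)$ for all nonzero $u,v$; extend it by $0$. It agrees with the chosen presentations, so by the additivity principle it is $\tau$-semilinear in each variable. Thus $\kappa(v,u)=v^\tau Lu^\tau$ for some $L$, and \eqref{rkone} completes the proof.
\end{proof}

\subsection{From a ball to the whole space}

Let $\phi$ be regular and let $\Phi=\Phi_\rho$. Call a point $X$ \emph{correct} if $\Phi(X)=\phi(X)$, and a star $S$ \emph{correct} if $\Phi(S)=\phi_-(S)$. The first assertion of Lemma \ref{incr} gives two rules.
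\begin{itemize}
\item[(R1)] A star $S$ containing two correct points is correct. Indeed, $\Phi(S)$ lies in the intersection $\phi_-(S)$ of their images and has dimension at least $p-1$.
\item[(R2)] A point $X$ on two correct stars with different images is correct. Indeed, $\Phi(X)$ contains the sum $\phi(X)$ of these images and has dimension at most $p$.
\end{itemize}

\begin{lemma}\label{rigid}
If all points of one ball are correct, then all points of $\cA$ are correct.
\end{lemma}

\begin{proof}
Let the ball at $X$ be correct. By connectedness it suffices to treat a point $Y$ with $\delta(X,Y)=2$. Every star $S$ of $\cA$ with $\dim(S\cap X)\ge m-2$ is correct by (R1), because either $S\subset X$, or the line $[S,S+X]$ lies in the ball. This applies to the stars $S$ with $X\cap Y\subset S\subset Y$. If $\phi_-$ is not constant on them, then (R2) applies to $Y$. So assume that it has the constant value $S'$ on them, and choose a star $S_1$ through $Y$ with $\phi_-(S_1)\ne S'$.

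Let $T$ be a top with $Y\subset T\subset X+Y$. Take distinct points $Z_1,Z_2\in\cA$ on the line $[X\cap T,T]$. They are neighbours of both $X$ and $Y$, and $Y\cap Z_i\supset X\cap Y$. So their images contain $S'$, and $\phi(Z_1)\cap\phi(Z_2)=S'$.

Take also $Z\in\cA$ on the line $[S_1,T]$ with $Z\ne Y$. Since $\phi(Z)\cap\phi(Y)=\phi_-(S_1)$, we have $S'\not\subset\phi(Z)$. In particular $Z\neq Z_1,Z_2$. The stars $Z\cap Z_i$ are correct, as they pass through neighbours of $X$. Their images $\phi(Z)\cap\phi(Z_i)$ are different, for otherwise both would equal $S'$. Hence $Z$ is correct.

Two choices of $T$ give two distinct correct points of $S_1$. So $S_1$ is correct by (R1), and $Y$ is correct by (R2).
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

Let $\phi:M_{m\times n}(\D)\to M_{p\times q}(\E)$ be an adjacency preserver that is non-degenerate at some matrix. By Lemma \ref{local} and Proposition \ref{spread} we may assume, after transposing the domain if necessary, that $\phi$ is regular. Subtracting $R=\phi(0)$, we may assume that $\phi(0)=0$.

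Suppose first that $\D=\F_2$ and $\ch\E\ne2$. Then $m=n=2$ by Lemma \ref{F2}. The range lies in a quad \eqref{quad}, so $\phi(A)=P_0Z_AQ_0$ with $Z_A\in M_2(\E)$. By Proposition \ref{key}, the graph of $Z_A$ is the row space of $H_A[G_1\ G_2]$ for a fixed invertible $[G_1\ G_2]$. Hence $H_AG_1$ is invertible and $Z_A=(H_AG_1)^{-1}H_AG_2$, as required.

In all other cases, Proposition \ref{ball} and Lemma \ref{rigid} give $\phi=\Phi_\rho$ on $\cA$, with $\rho$ as in \eqref{rho}. Here
$$K=\{(z,w):z+wL=0,\ wQ=0\}.$$
All stars are correct by (R1). So, by Lemma \ref{incr} and connectedness, $X^\tau\cap K$ does not depend on $X\in\cA$. It is zero at the zero matrix, hence everywhere.

Suppose that $z(I+A^\tau L)=0$. By \eqref{rel}, $(0,zA^\tau Q)$ belongs to the graph of the matrix $\phi(A)$, so $zA^\tau Q=0$. Then $(z,zA^\tau)\in K$, and therefore $z=0$. Thus $I+A^\tau L$ is invertible, and \eqref{rel} is the graph of $P(I+A^\tau L)^{-1}A^\tau Q$. Condition \eqref{adm} holds because $\phi$ preserves adjacency. So $\phi$ is fractional.

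It remains to prove the converse and that the cases exclude one another. We saw in the introduction that fractional maps preserve adjacency. The map \eqref{frac} is regular at $0$: it sends $uv$ to $R$ plus a matrix of rank one with column space spanned by $Pu^\tau$ and row space spanned by $v^\tau Q$, and $P,Q$ have rank at least $2$.

Now consider \eqref{exc}. The row space of $H_A$ contains $e_x$, $s_y$ and $s_0-2e_{x+y}$, since $s_y=\pm(s_0-2e_x-2e_{x+y})$ for $y\ne0$. Adjacent matrices have the same $x$, the same $y$, or the same $x+y$, so their row spaces meet. The sixteen row spaces are distinct: each contains only one $e_x$, and no two of the $s_y$ are proportional modulo $e_x$. So exceptional maps preserve adjacency. The stars $x=0$ and $y=0$ are mapped into two different stars, and neither is mapped into a line, as in each case the four row spaces span $\E^4$. By (G2), exceptional maps are non-degenerate at $0$. They are not fractional, since there is no homomorphism $\F_2\to\E$ when $\ch\E\ne2$.\qed

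\subsection{Grassmann spaces}

We prove Theorem \ref{chow}, except for its last sentence. Let $\phi:\cG\to\cG'$ be non-degenerate at $X_0$. After dualizing the domain if necessary, it is regular at $X_0$. By Proposition \ref{spread} its restriction to each chart containing $X_0$ is regular. These charts cover $\cG$. The trace of a clique on such a chart is not mapped into a line, so the whole clique is mapped into the same clique as its trace. Hence $\phi$ is regular at every point of $\cG$, and (F), (R1), (R2) hold in $\cG$. Choose coordinates with $X_0=0\in\cA$ and $\phi(0)=O$.

The case $\D=\F_2$, $\ch\E\ne2$ is impossible. By Lemma \ref{F2} we would have $m=n=2$. The three lines in ($**$) would then be $\phi(\ell_1),\phi(\ell_2),\phi(\ell_3)$, and they all contain $\phi_-(w)$, contrary to ($**$). So $\phi=\Phi_\rho$ on $\cA$, with $\rho$ as in \eqref{rho}.

We show by induction on $k=\dim(Y\cap W)$ that every $Y\in\cG$ is correct. Let $k\ge1$, and let $S$ be a hyperplane of $Y$ that does not contain $Y\cap W$. Then $S+W=Y+W\ne V$. For $x\notin S+W$ and $y\in Y\setminus S$, the points $S+\D x$ and $S+\D(x+y)$ are distinct and meet $W$ in dimension $k-1$. So $S$ is correct. The hyperplanes of $Y$ containing $Y\cap W$ form a proper projective subspace, and so does each fibre of $\phi_-$. Hence two of these correct stars have different images, and $Y$ is correct.

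It follows that $\Phi_\rho(S)$ has dimension $p-1$ for every star, and $\Phi_\rho(T)$, which contains two distinct values of $\phi$, has dimension $p+1$ for every top. By Lemma \ref{incr} and connectedness, $Z^\tau+U$ and $Z^\tau\cap K$ are the same for all $Z$ of dimension $m-1$, $m$ or $m+1$. For $Z=X_0$ they equal $\E^{m+n}$ and $0$, because $U$ contains all the vectors $(-wL,w)$. This proves \eqref{trans}.

Conversely, assume \eqref{trans} and that $\dim\Phi_\rho(X)=p$ for one $X\in\cG$. By Lemma \ref{incr}, $\Phi_\rho$ sends subspaces of dimensions $m-1,m,m+1$ to subspaces of dimensions $p-1,p,p+1$. Let $X,Y$ be adjacent and $T=X+Y$. By \eqref{trans}, $X^\tau\cap U$ and $Y^\tau\cap U$ are distinct hyperplanes of $T^\tau\cap U$. So $\Phi_\rho(X)+\Phi_\rho(Y)=\Phi_\rho(T)$ has dimension $p+1$, and the images of $X$ and $Y$ are adjacent.\qed

\section{Degenerate adjacency preservers}

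We prove Theorem \ref{tree} and its Grassmann version together. Let $\Gamma$ be $\cA$ or $\cG$, and let $\Gamma'$ be $M_{p\times q}(\E)$ or $\cG'$.

\subsection{Preliminary lemmas}

The first lemma verifies a familiar criterion for a graph to be simply connected.

\begin{lemma}\label{sc}
Let $X,Y\in\Gamma$ with $\delta(X,Y)=k\ge1$.
\begin{itemize}
\item[(i)] The neighbours of $Y$ at distance $k-1$ from $X$ form a connected graph.
\item[(ii)] If $Y_1$ is adjacent to $Y$ and $\delta(X,Y_1)=k$, then $Y$ and $Y_1$ have a common neighbour at distance $k-1$ from $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W_0=W$ if $\Gamma=\cA$, and $W_0=0$ if $\Gamma=\cG$. The points in (i) are the subspaces $S+\D x$, where $S$ is a hyperplane of $Y$ containing $X\cap Y$ and $x\in X\setminus(S+W_0)$. For each such $S$, the subspace $X\cap(S+W_0)$ of $X$ is proper. Given $S_1+\D x_1$ and $S_2+\D x_2$, choose $x\in X$ outside both $S_1+W_0$ and $S_2+W_0$. In the sequence
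$$S_1+\D x_1,\quad S_1+\D x,\quad S_2+\D x,\quad S_2+\D x_2,$$
consecutive terms are equal or adjacent. This proves (i).

If $X\cap Y=X\cap Y_1$, we obtain (ii) by taking $S=Y\cap Y_1$. Otherwise some $x\in X\cap Y_1$ is not in $Y$, so $Y_1=(Y\cap Y_1)+\D x\subset X+Y$. Then $X+Y=X+Y_1$, and duality reduces this case to the first one.
\end{proof}

\begin{lemma}\label{lines}
Let $\phi:\Gamma\to\Gamma'$ be a degenerate adjacency preserver. One can choose a line $\lambda(X)$ through each $\phi(X)$ so that $\lambda(X)$ and $\lambda(Y)$ lie in a common clique whenever $X$ and $Y$ are adjacent.
\end{lemma}

\begin{proof}
Call a clique $M$ of $\Gamma$ \emph{thin} if $\phi(M)$ lies in a line, which we then denote by $\ell(M)$. Otherwise call it \emph{thick}; its image then lies in a unique clique $M'$.

Fix $X$, and let a star $C_1$ and a top $C_2$ through $\phi(X)$ cover the image of the ball at $X$. By (G2), every clique through $X$ is mapped into $C_1$ or into $C_2$. If there is a thin clique through $X$, choose one, $M$, and put $\lambda(X)=\ell(M)$. If there is none, put $\lambda(X)=C_1\cap C_2$.

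We claim that $\lambda(X)\subset N'$ for every thick clique $N$ through $X$. As $N'$ is $C_1$ or $C_2$, only the case $\lambda(X)=\ell(M)$ needs proof. Choose $Z\in N$ with $\phi(Z)\notin C_1\cap C_2$. Both cliques through $X$ and $Z$ are then mapped into $N'$. One of them has the type opposite to that of $M$, and so shares a line with $M$. Thus $N'$ contains two points of $\ell(M)$, which proves the claim.

Let $X,Y$ be adjacent. If one of the two cliques through $X$ and $Y$ is thick, the claim gives the result. Otherwise both are mapped into the line $\ell$ through $\phi(X)$ and $\phi(Y)$. Every thin clique through $X$ or $Y$ shares a line with one of these two, so it is mapped into $\ell$ as well. Hence $\lambda(X)=\lambda(Y)=\ell$.
\end{proof}

\subsection{Completing the proof}

Assume (a), (b) and (c). Adjacent points are mapped to distinct points of one clique, so $\phi$ preserves adjacency. If $h(A)=tt'$, the ball at $A$ is mapped into $C_t\cup C_{t'}$. So $\phi$ is degenerate.

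Conversely, let $\phi$ be a degenerate adjacency preserver. Let $\Delta$ be the bipartite graph whose vertices are the cliques of $\Gamma'$ and whose edges are the lines, each line joining the star and the top that contain it. By Lemma \ref{lines}, $\lambda$ sends adjacent points to touching edges of $\Delta$. Let $\pi:\cT\to\Delta$ be the universal covering of the component containing these edges. With $C_t=\pi(t)$, it is a tree of cliques. Since $\Delta$ has no multiple edges and no triangles, we have:
\begin{itemize}
\item[(C)] For each edge $\varepsilon$ of $\cT$, the map $\pi$ is a bijection from the edges touching $\varepsilon$ onto those touching $\pi(\varepsilon)$. Two edges touching $\varepsilon$ touch each other if their images do.
\end{itemize}

Fix $X\in\Gamma$ and an edge $h(X)$ above $\lambda(X)$. Suppose that $h$ has been defined at all points at distance less than $k$ from $X$, with $\pi\circ h=\lambda$ and with property (a). Let $\delta(X,Y)=k$. For each neighbour $Z$ of $Y$ at distance $k-1$ from $X$, let $h_Z$ be the unique edge above $\lambda(Y)$ that touches $h(Z)$.

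If two such points $Z_1,Z_2$ are adjacent, then $h_{Z_1}$ and $h(Z_2)$ both touch $h(Z_1)$, and their images touch. By (C) they touch each other, so $h_{Z_1}=h_{Z_2}$. By Lemma \ref{sc}(i), $h_Z$ does not depend on $Z$, and we call it $h(Y)$. If $Y$ and $Y_1$ are adjacent and both at distance $k$ from $X$, take a common neighbour $Z$ as in Lemma \ref{sc}(ii). Then $h(Y)$ and $h(Y_1)$ touch $h(Z)$, and by (C) they touch each other. This defines $h$ on $\Gamma$ by induction, and (a), (b), (c) hold.

Finally, the edges in the range of $h$ form a subtree $\cT_0$, because $\Gamma$ is connected. As $\Gamma$ has diameter $\min\{m,n\}$, property (a) shows that a path in $\cT_0$ has at most $\min\{m,n\}+1$ edges. If $\cT_0$ is a single edge, one clique covers the range of $\phi$. Otherwise delete the leaves of $\cT_0$. The remaining subtree has diameter at most $\min\{m,n\}-1$ and contains an endpoint of every edge of $\cT_0$, so its cliques cover the range. This completes the proofs of Theorems \ref{tree} and \ref{chow}.\qed

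\end{document}
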